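\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{Round}{\bf A round}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\DefinedAs}{\mathrel{\mathop:}=}

\title{The Hall game beyond stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rabern generalized Hall's theorem by solving a two-player game on set systems. The case that governs edge coloring is a game on stars, and it can be played on any multigraph. For lists longer than the degrees, we determine the graphs on which his counting condition decides the game for all edge multiplicities. They are the graphs containing neither a path on five vertices nor two disjoint paths on three vertices. We also disprove the conjecture of Cranston and Rabern that the condition suffices on trees, and we find the exact length of the original game.
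\end{abstract}
\maketitle

\section{Introduction}

Let $\S$ be a finite family of subsets of a finite \emph{pot} $P$, and let $\eta\colon \S \to \mathbb{N}^+$. An \emph{$\eta$-transversal} picks $\eta(S)$ elements from each $S \in \S$, with no element picked twice. Here and below we extend functions to sets by summing. Hall's theorem \cite{hall} says that an $\eta$-transversal exists iff the \emph{deficiency}
\[\delta(\S) \DefinedAs \max_{\W \subseteq \S} \left(\eta(\W) - \card{\textstyle\bigcup \W}\right)\]
is zero. In Rabern's game \cite{rabern}, \emph{Fixer} tries to create an $\eta$-transversal. He moves by replacing an element $x$ of one set with some $y \in P$ outside that set. Then \emph{Breaker} may interchange $x$ and $y$ in up to $t$ other sets. Write $d_\W(x)$ for the number of sets in $\W$ containing $x$.

\begin{thm}[Rabern \cite{rabern}]\label{Rabern}
If $\card{P} \geq \eta(\S)$, then Fixer can force a win iff
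\[\sum_{x \in P} \ceil{\frac{d_\W(x)}{t+1}} \geq \eta(\W) \quad\text{for each } \W \subseteq \S.\]
\end{thm}

The case $t=1$ models Kempe changes around one vertex, and it yields Vizing's theorem and the fan equation. Cranston and Rabern \cite{cr} formulated this case on an arbitrary loopless multigraph $G$. Each vertex $v$ has a list $L(v) \subseteq P$ of colors. The \emph{support} of a color $\alpha$ is $V_\alpha \DefinedAs \set{v \mid \alpha \in L(v)}$. A \emph{coloring} is a proper edge coloring in which each edge $uv$ gets a color from $L(u) \cap L(v)$.

\begin{Round}
Fixer names distinct $a,b \in P$. Breaker partitions $V_a \sd V_b$ into parts of size at most two. Fixer picks a union $J$ of parts and \emph{swaps} on $J$, which replaces $V_a$ by $V_a \sd J$ and $V_b$ by $V_b \sd J$.
\end{Round}

We call $L$ \emph{fixable} if Fixer can force a position in which $G$ has a coloring. For $X \subseteq V(G)$, let $e(X)$ be the number of edges of $G[X]$ and put
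\[\psi(X) \DefinedAs \sum_{\alpha \in P} \floor{\frac{\card{V_\alpha \cap X}}{2}}.\]
We call $L$ \emph{superabundant} if $\psi(X) \geq e(X)$ for every $X$. Every fixable $L$ is superabundant \cite[Lemma 2.2]{cr}. Take a star whose center has list $P$, with one leaf of list $S$ and degree $\eta(S)$ for each $S \in \S$. On this star, superabundance is the condition in Theorem \ref{Rabern} for $t=1$, and that case of the theorem takes the following form.

\begin{thm}[\cite{rabern, cr}]\label{Stars}
On a star with multiple edges allowed, every superabundant $L$ with $\card{L(v)} \geq d(v)$ for all $v$ is fixable.
\end{thm}

Our main theorem says how far this extends. A multigraph \emph{on} a simple graph $B$ is formed by replacing each edge of $B$ with zero or more parallel edges. All of our theorems about this game hold for every pot containing the lists.

\begin{thm}\label{Main}
For a simple graph $B$, the following are equivalent.
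\begin{enumerate}
\item For every multigraph $G$ on $B$, an assignment $L$ with $\card{L(v)} > d_G(v)$ for all $v$ is fixable iff it is superabundant.
\item For every multigraph $G$ on $B$, all superabundant assignments with sufficiently long lists are fixable.
\item $B$ has no path on five vertices and no two disjoint paths on three vertices.
\end{enumerate}
\end{thm}

The main new cases need just one extra color in total. A \emph{broom} is a star with center $r$ in which one edge has been subdivided to form a path $rsz$.

\begin{thm}\label{OneExtra}
Let $L$ be superabundant on $G$ with $\card{L(v)} \geq d(v)$ for all $v$. Then $L$ is fixable in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is a multigraph on a broom, and $\card{L(r)} > d(r)$ or $\card{L(s)} > d(s)$.
\item[(b)] $G$ is a multigraph on a star with center $r$ plus an edge $sz$ joining two leaves, and $\card{L(r)} > d(r)$.
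\end{enumerate}
\end{thm}

For simple graphs, (a) was conjectured in \cite{cr}. These results apply to edge coloring through \cite[Lemma 2.1]{cr}: if $G \subseteq M$ and the colors missing in some $k$-edge-coloring of $M - E(G)$ form a fixable assignment on $G$, then $\chi'(M) \leq k$. The closest earlier results of this kind are those of Kostochka and Stiebitz on Kierstead paths with four vertices (see \cite{stiebitz}) and their extensions to short brooms (see \cite{chencao}). Those start with a single uncolored edge, whereas a superabundant assignment can be far from colorable.

Cranston and Rabern conjectured that superabundance suffices on all trees, given mild lower bounds on the list sizes. This would have generalized the method of Tashkinov trees. We show that it fails under every such bound, even without multiple edges.

\begin{thm}\label{Trees}
Each of the following has superabundant assignments with arbitrarily long lists that are not fixable:
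\begin{enumerate}
\item[(a)] every simple graph with an induced subgraph consisting of two disjoint paths on three vertices, such as the path on seven vertices;
\item[(b)] the path on five vertices with edge multiplicities $2,1,1,2$;
\item[(c)] the simple tree with two adjacent centers and nine leaves at each.
\end{enumerate}
\end{thm}

It was already observed in \cite{cr} that superabundance does not suffice on the $5$-cycle. Theorem \ref{Main} concerns all multiplicities on $B$ at once, and we do not classify the individual multigraphs on which superabundance suffices.

Finally, we sharpen Theorem \ref{Rabern} for every $t$. Breaker's strength affects whether Fixer wins, but not how long it takes.

\begin{thm}\label{Length}
Whenever Fixer can force a win in Theorem \ref{Rabern}, the least number of moves in which he can do so is exactly $\delta(\S)$.
\end{thm}

Section \ref{ToolSection} collects some tools and Section \ref{CounterSection} gives the counterexamples. We prove Theorem \ref{OneExtra}(a) in Section \ref{BroomSection}, finish Theorems \ref{OneExtra} and \ref{Main} in Section \ref{CycleSection}, and prove Theorem \ref{Length} in Section \ref{LengthSection}.

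\section{The tools}\label{ToolSection}

A color $\alpha$ \emph{meets} $X$ if $V_\alpha$ does, and it is \emph{even} or \emph{odd} on $X$ according to the parity of $\card{V_\alpha \cap X}$. It is \emph{spare at $v$} if $V_\alpha = \set{v}$. The \emph{slack} of $X$ is $\sigma(X) \DefinedAs \psi(X) - e(X)$, and $X$ is \emph{tight} if $\sigma(X) = 0$. If $o(X)$ colors are odd on $X$, then
\begin{equation}\label{Slack}
2\sigma(X) = \sum_{v \in X} \card{L(v)} - 2e(X) - o(X).
\end{equation}
Swaps preserve list sizes, so we get the following.

\begin{lem}\label{Parity}
Swapping $a$ and $b$ on $J$ changes $\sigma(X)$ iff $\card{J \cap X}$ is odd and $a,b$ have the same parity on $X$. The change is $-1$ if both were even and $+1$ if both were odd.
\end{lem}

A swap is \emph{safe} if it preserves superabundance. In particular, if on each tight set one of $a,b$ is odd, then all swaps of $a$ and $b$ are safe.

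We use two \emph{reductions}. We may \emph{delete} $\alpha$ from a list $L(v)$. We may also \emph{commit} an edge $uv$ to a color $\alpha \in L(u) \cap L(v)$, which removes that edge and removes $\alpha$ from both lists (compare subfixability in \cite{cr}). Put $Q \DefinedAs \set{v}$ or $Q \DefinedAs \set{u,v}$, respectively. The reduction lowers $\sigma(X)$ by one if $\card{X \cap Q} = 1$ and $\alpha$ is even on $X$. Otherwise it does not change $\sigma(X)$.

\begin{lem}\label{Reduce}
If a reduction gives a fixable assignment, then the original assignment is fixable.
\end{lem}
\begin{proof}
Fixer follows a winning strategy in an imagined reduced game. He maintains a color $\gamma$ with $Q \subseteq V_\gamma$ such that the imagined position is the real one with $Q$ removed from $V_\gamma$. Rounds not naming $\gamma$ are copied.

Suppose the strategy names $\gamma$ and $b$. Let $U$ be the union of Breaker's parts that meet $Q$. Then $\card{U \sd Q} \leq 2$, and replacing those parts with $U \sd Q$ gives a legal partition in the imagined game. If the strategy swaps this part, then Fixer swaps on $U$ and $b$ takes over the role of $\gamma$. He copies the swaps on all other parts. At the end, $\gamma$ is available for the committed edge, if there is one.
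\end{proof}

In particular, we may ignore isolated vertices. In each sufficiency proof we take a counterexample minimizing $\sum_v \card{L(v)}$, and we fix its multigraph and pot. An assignment is \emph{bad} if it has the same list sizes and is superabundant but not fixable. We use two facts throughout.
\begin{itemize}
\item In a bad position, Breaker has an answer to each pair of colors for which every safe swap gives a bad position. We assume he plays it.
\item No nonempty sequence of reductions of a bad position preserves the hypotheses of the theorem being proved.
\end{itemize}
In the second fact only superabundance will need checking. Committing an edge preserves $\card{L(v)} - d(v)$, and we delete colors only at leaves, where $\card{L(v)} \geq d(v)$ follows from superabundance.

Rabern's proof uses a minimal set of colors with few neighbors, in a strategy that he traces to \cite{efk} and \cite{schrijver}. We need a version of this idea relative to an arbitrary set $H$. Let $Z$ and $\Lambda$ be disjoint vertex sets with $\Lambda$ independent, and let $Z \subseteq H \subseteq Z \cup \Lambda$. Suppose each $v \in \Lambda$ sends $\mu(v) \leq \card{L(v)}$ edges to $Z$. Put $c(v) \DefinedAs \card{L(v)} - \mu(v)$ if $v \in H$, and $c(v) \DefinedAs \mu(v)$ otherwise. For a set $C$ of colors, put $N(C) \DefinedAs \Lambda \cap \bigcup_{\alpha \in C} V_\alpha$. We call $C$ \emph{crowded} if it is a minimal set of colors odd on $H$ with $\card{C} > c(N(C))$.

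\begin{lem}\label{Crowded}
Let $L$ be superabundant and $C$ crowded.
\begin{enumerate}
\item[(a)] Each nonempty $Y \subseteq N(C)$ is met by more than $c(Y)$ colors of $C$.
\item[(b)] Each tight $X$ with $Z \subseteq X \subseteq Z \cup \Lambda$ agrees with $H$ on $N(C)$. Hence every color of $C$ is odd on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
By minimality, at most $c(N(C)) - c(Y)$ colors of $C$ miss $Y$. This gives (a).

For (b), suppose $Y \DefinedAs (X \sd H) \cap N(C)$ is nonempty, and put $X' \DefinedAs X \sd Y$. By \eqref{Slack},
\[2\sigma(X) - 2\sigma(X') = \Big(\sum_{v \in Y} \card{L(v)} + o(X') - o(X)\Big) - 2c(Y).\]
Each color contributes a nonnegative amount to the expression in parentheses. A color of $C$ is odd on $X'$, so it contributes at least $2$ if it meets $Y$. By (a) we get $\sigma(X) > \sigma(X') \geq 0$, a contradiction.
\end{proof}

For the rest of this section, let $V(G) = R \cup \set{r,s,z}$, where each edge is incident to $r$ or joins $s$ and $z$. Put $G_0 \DefinedAs G[R + r]$. Superabundance need only be checked on $\set{s,z}$ and on the sets containing $r$. Let $Q^r_\alpha$ be $\set{s,z}$ if this set is tight and contained in $V_\alpha$, and let it be empty otherwise. Put
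\[E^r_\alpha \DefinedAs (V_\alpha \sd \set{r}) - Q^r_\alpha.\]
We call $L$ \emph{split} if $\card{E^r_\alpha} \leq 2$ for all $\alpha$. In a split assignment, each support with at least two vertices is one of the following:
\begin{itemize}
\item $r$ together with at most two other vertices;
\item $\set{s,z}$ together with at most one vertex of $R$, where $\set{s,z}$ is tight;
\item $\set{r,s,z}$ together with at most two vertices of $R$, where $\set{s,z}$ is tight.
\end{itemize}

\begin{lem}\label{Splitting}
If $L$ is superabundant, is not split, and has a color $\tau$ spare at $r$, then Fixer can safely reduce the number of colors spare at $r$.
\end{lem}
\begin{proof}
Fixer names $\tau$ and a color $\alpha$ with $\card{E^r_\alpha} \geq 3$, and he merges Breaker's parts that meet $Q^r_\alpha$. Each part now has at most two vertices of $E^r_\alpha$, so there are at least two parts. He swaps on one of them. Neither new support is $\set{r}$. The swap is safe, since $\tau$ is odd on all sets containing $r$ and the merging protects $\set{s,z}$.
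\end{proof}

Form a star $G^*$ from $G_0$ by adding a leaf $*$ with list $L(s) \sd L(z)$. Join it to $r$ by as many edges as $r$ sends to $\set{s,z}$ in $G$.

\begin{lem}\label{SplitHall}
Let $L$ be superabundant and split. If $\set{s,z}$ is not tight, then the edges at $r$ can be colored. If $\set{s,z}$ is tight, then $G^*$ can be colored.
\end{lem}
\begin{proof}
In the first case, for $X \ni r$ the number of colors of $L(r)$ meeting $X - r$ is $\psi(X)$. In the second case, let $W \subseteq R$. Then $\psi(W + r)$ colors of $L(r)$ meet $W$, and $\psi(W \cup \set{r,s,z}) - e(\set{s,z})$ colors of $L(r)$ meet $W \cup \set{*}$. In both cases superabundance gives Hall's condition.
\end{proof}

\section{The counterexamples}\label{CounterSection}

In our examples, Breaker arranges that a safe swap can do nothing but rename two colors. Given colors $a$ and $b$, a \emph{block} is a nonempty subset of $V_a \sd V_b$ that is contained in or disjoint from every $J \subseteq V_a \sd V_b$ on which swapping is safe. Single vertices are blocks. We find larger blocks from Lemma \ref{Parity}: if $a$ and $b$ are both even on a tight set $X$, then $\card{J \cap X}$ must be even.

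\begin{lem}\label{Lock}
Let $L$ be superabundant, and suppose $G$ has no coloring. If for all distinct $a,b$ we can partition $V_a \sd V_b$ into some number $k$ of blocks with $\card{V_a \sd V_b} \geq 2k-2$, then $L$ is not fixable.
\end{lem}
\begin{proof}
For $k \geq 2$, any $k$ positive integers with sum $2k-2$ are the degrees of a tree. So there is a tree on the blocks in which the degree of each block is at most its size. Breaker realizes its edges by disjoint pairs of vertices and leaves all other vertices single. For any $k$, a safe swap then has $J = \emptyset$ or $J = V_a \sd V_b$, and so it at most renames the colors. After an unsafe swap the position is not fixable.
\end{proof}

Call a color \emph{small} if its support has at most one vertex. Adding small colors changes neither $\psi$ nor the existence of a coloring. Two small colors satisfy the condition in Lemma \ref{Lock}, since $\card{V_a \sd V_b} \leq 2$. Below we check each of the other colors against every possible small color. We may then lengthen the lists at will with spare colors.

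\begin{proof}[Proof of Theorem \ref{Trees}]
We begin with an observation. Suppose the underlying graph is a union of disjoint paths and every subpath is tight. If $\tau$ is small, then for the pair $\alpha,\tau$ the vertices of $V_\alpha$ in any one component of $G - V_\tau$ form a block. Indeed, both colors are even on the subpath joining two consecutive such vertices.

For (a), take the paths $123$ and $456$ and put
\[V_a \DefinedAs \set{1,2,3,4,6}, \qquad V_b \DefinedAs \set{1,3,4,5,6}.\]
Every subpath is tight, so $L$ is superabundant. There is no coloring, since both edges at $2$ need $a$. We have $\card{V_a \sd V_b} = 2$. By symmetry it remains to check $a$ against a small color $\tau$. If $V_\tau = \set{5}$, then we have six vertices in four blocks. Otherwise we have at least four vertices in at most three blocks. So Lemma \ref{Lock} applies.

If these paths are induced in a larger simple graph, give each further edge a new color supported on its two ends. This preserves superabundance, and the new colors are small on our six vertices. Breaker follows his strategy there and leaves all other vertices single.

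For (b), take the path $12345$ and four colors with supports
\[\set{1,2,3,5}, \qquad \set{1,3,4,5}, \qquad \set{1,2,5}, \qquad \set{1,4,5}.\]
The values of $\psi$ on $12$, $23$, $123$, $234$, $1234$ and $12345$ are $2,1,3,2,4$ and $6$. By symmetry, every subpath is tight. There is no coloring, since only two colors are usable on the three edges at $2$.

Against a small color, each of the four colors gives either at least two vertices in at most two blocks, or at least four vertices in at most three blocks. Two of the four supports differ in at most two vertices, except for $\set{1,2,3,5}$ with $\set{1,4,5}$ and the mirror image of this pair. These two differ in $\set{2,3,4}$, and both are even on the tight set $\set{2,3}$, which is therefore a block. Again Lemma \ref{Lock} applies.

For (c), divide the leaves at each center into three triples. A triple $\set{1,2,3}$ at a center $r$ has two \emph{long traces} $\set{r,1,2}$ and $\set{r,2,3}$ and one \emph{short trace} $\set{1,3}$. We use nine colors $(i,j) \in \mathbb{Z}_3^2$. The support of $(i,j)$ is the union of a trace of the $i$th triple at the first center and a trace of the $j$th triple at the second. We use each trace once, taking the first trace short when $j=i$ and the second short when $j = i+1$. So no color has two short traces. There is no coloring, since each center has only six usable colors.

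Let $W$ be a set of leaves at $r$. If $W$ meets a triple in $\set{2}$ or $\set{1,3}$, then no trace of that triple is odd on $W+r$. Otherwise exactly two are. By \eqref{Slack} we have $2\sigma(W+r) = 6 - o(W+r) \geq 0$, with equality unless $W$ meets some triple in $\set{2}$ or $\set{1,3}$. A set $X$ containing both centers has $2\sigma(X) = 10 - o(X) > 0$. So $L$ is superabundant. In forming a tight set we may treat the triples independently. We can include either leaf of a long trace without the other, and we can include both leaves or neither leaf of a short trace.

Fix two colors. We partition their symmetric difference into blocks on each side of the central edge. The \emph{balance} of a side is its number of vertices in the symmetric difference minus twice its number of blocks. We need the two balances to sum to at least $-2$.

First take two of the nine colors, and consider a side on which $m$ of their traces are short. If the traces belong to the same triple, then single vertices give balance $-2-m$. Otherwise the tight sets above give one block of size four when $m=0$, and they make each trace a block when $m \geq 1$. Then the balance is $2-m$. The triples differ on at least one side and at most two of the four traces are short, so the sum is at least $-2$.

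Now take one of the nine colors and a small color $\tau$. On a side missed by $\tau$, the trace is a block, with balance $1$ if long and $0$ if short. On a side met by $\tau$, a short trace gives balance at least $-3$. A long trace there gives balance at least $-2$, since we have either two vertices, or four vertices including the block $\set{r,1}$ or $\set{r,3}$. At most one trace is short, so the sum is at least $-2$.
\end{proof}

\section{The broom}\label{BroomSection}

\begin{proof}[Proof of Theorem \ref{OneExtra}(a)]
Take a minimal counterexample, and let $R$ be the set of leaves of the broom adjacent to $r$. For $v \in R+s$, let $\mu(v)$ be the number of edges $rv$. Let $\mu(z)$ be the number of edges $sz$. We may assume $\mu(w) \geq 1$ for $w \in R$, and $\mu(z) \geq 1$ by Theorem \ref{Stars}.

A set $X \ni r$ has \emph{type} $0$, $1$ or $2$ if $X \cap \set{s,z}$ is $\emptyset$, $\set{s}$ or $\set{s,z}$, respectively. For these sets $e(X) = \mu(X-r)$. Since $\psi$ is monotone, superabundance need only be checked on them and on $\set{s,z}$, and we consider no other tight sets. Note that a coloring of a subgraph $G[Y]$ shows that $\sigma(X) \geq 0$ for all $X \subseteq Y$.

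The plan is to make $G_0$ colorable and then to use up the spare colors at $r$ and $s$. Claim \ref{Supply} will ensure that they never run out.

\begin{clm}\label{Irreducible}
Let $L$ be bad.
\begin{enumerate}
\item[(a)] Each color in $L(s) \cap L(z)$ is even on some tight set of type $1$. In particular, such a set exists.
\item[(b)] If $v \in R+z$, then each color in $L(v)$ is even on some tight set containing $v$.
\item[(c)] If $G_0$ is colorable, then a color that is odd on all tight sets of types $1$ and $2$ does not meet $R$.
\end{enumerate}
\end{clm}

If (a) fails, commit an edge $sz$ to the color. If (b) fails, delete the color from $L(v)$. Suppose (c) fails for $\alpha \in L(w)$ with $w \in R$, and fix a coloring of $G_0$. If it uses $\alpha$ on an edge $rw$, commit that edge to $\alpha$. Otherwise delete $\alpha$ from $L(w)$. Each of these reductions preserves superabundance, a contradiction.

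\medskip
Call a set of colors \emph{$r$-crowded} if it is crowded for $Z = H = \set{r}$ and $\Lambda = R+s$.

\begin{clm}\label{Free}
Let $L$ be bad.
\begin{enumerate}
\item[(a)] If $C$ is $r$-crowded, then its colors miss $s$ and are odd on all tight sets of types $0$ and $1$. Either $C$ consists of one color spare at $r$, or some color of $C$ lies in $L(z)$.
\item[(b)] If $G-z$ is not colorable, then any $d(r)$ colors of $L(r)$ include an $r$-crowded set.
\end{enumerate}
\end{clm}

By Lemma \ref{Crowded}(b), tight sets of types $0$ and $1$ miss $N(C)$. So $s \notin N(C)$ by Claim \ref{Irreducible}(a). Suppose no color of $C$ lies in $L(z)$. Then $C$ is also crowded for $Z = H = \set{r,s,z}$ and $\Lambda = R$, so no tight set meets $N(C)$. Claim \ref{Irreducible}(b) gives $N(C) = \emptyset$, which proves (a). If $d(r)$ colors of $L(r)$ include no $r$-crowded set, then Hall's theorem matches them to the edges at $r$. This proves (b).

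\begin{clm}\label{Supply}
Each bad $L$ has a color spare at $r$, or a color $b \in L(s) - L(z)$ that is odd on all tight sets of types $1$ and $2$.
\end{clm}

Let $H$ be a tight set of type $1$, and put $Z \DefinedAs \set{r,s}$ and $\Lambda \DefinedAs R+z$. By hypothesis, $\card{L(r)} + \card{L(s)} > 2\mu(s) + \mu(\Lambda)$. So \eqref{Slack} gives
\[o(H) > \mu(\Lambda) + \sum_{v \in H \cap \Lambda} \left(\card{L(v)} - 2\mu(v)\right) = c(\Lambda).\]
Hence there is a crowded set $C$, and its colors are odd on all tight sets of types $1$ and $2$. If one of them lies in $L(s)$, then it serves as $b$ by Claim \ref{Irreducible}(a). Suppose none does. Then none lies in $L(z)$ either, by Claim \ref{Irreducible}(b).

Put $I \DefinedAs N(C) \cap H \subseteq R$. Each color $\alpha$ contributes at most $\card{V_\alpha \cap I}$ to $\psi(I+r)$. A color of $C$ meeting $I$ contributes strictly less, since it is odd on $I+r$. As $\psi(I+r) \geq \mu(I)$, at most $\sum_{v \in I} \card{L(v)} - \mu(I) = c(I)$ colors of $C$ meet $I$. So $I = \emptyset$ by Lemma \ref{Crowded}(a). Now $C \subseteq L(r)$ and $C$ is $r$-crowded, so Claim \ref{Free}(a) gives a color spare at $r$.

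\begin{clm}\label{PhaseOne}
For some bad $L$, the star $G_0$ is colorable.
\end{clm}

Suppose not. Choose a bad $L$ with the fewest colors spare at $r$ and, subject to that, with $\card{L(s) \cap L(z)}$ maximum. By Lemma \ref{SplitHall}, $L$ is not split. By Lemma \ref{Splitting}, no color is spare at $r$. Claim \ref{Free} gives an $r$-crowded set $C$ and a color $a \in C \cap L(z)$, and Claim \ref{Supply} gives $b$. Fixer names $a$ and $b$. On each tight set one of them is odd, so all swaps are safe. He swaps on the part $J$ containing $s$. Write $\sigma'$ for the new slack.

Suppose $J = \set{s,z}$. Let $X$ have type $1$, and put $Y \DefinedAs X \cap N(C)$ and $X' \DefinedAs X - Y$. Before the swap $a$ was odd on $X'$, and so was $b$ if $X'$ was tight. By Lemma \ref{Parity}, $\sigma'(X') \geq 1$. At least $\mu(Y)$ colors of $C - a$ meet $Y$, and they meet $X'$ only in $r$. Hence $\sigma'(X) \geq \sigma'(X') \geq 1$. So no set of type $1$ is tight, contrary to Claim \ref{Irreducible}(a).

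Therefore $z \notin J$, and the swap adds $a$ to $L(s) \cap L(z)$. By the choice of $L$, it must make $b$ spare at $r$. Let $X$ have type $1$ with $\sigma'(X) = 0$. Before the swap, $a$ and $b$ were both odd on $X$ if $X$ was tight, and both even otherwise. So they still have the same parity on $X$, and $a$ is now odd on $X$. This again contradicts Claim \ref{Irreducible}(a).

\medskip
Among the bad assignments for which $G_0$ is colorable, call those with the fewest colors spare at $r$ or $s$ \emph{extremal}. By Claims \ref{Supply} and \ref{Irreducible}(c), every extremal assignment has a color spare at $r$ or $s$. Given a coloring $\varphi$ of $G_0$, let $Q^s_\alpha$ be the set of ends of the edge colored $\alpha$, or $\emptyset$ if $\alpha$ is unused. Put $E^s_\alpha \DefinedAs (V_\alpha \sd \set{s}) - Q^s_\alpha$.

\begin{clm}\label{Extremal}
Let $L$ be extremal and let $\varphi$ be any coloring of $G_0$.
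\begin{enumerate}
\item[(a)] Suppose $\tau$ is spare at $x \in \set{r,s}$ and $\card{E^x_\alpha} \geq 3$. Then $Q^x_\alpha = \emptyset$, $\card{V_\alpha} \leq 3$ and $V_\alpha \cap \set{r,s} = \set{r,s} - x$. Moreover, swapping $\alpha$ and $\tau$ on $\set{r,s}$ gives an extremal assignment.
\item[(b)] Every nonempty support meets $\set{r,s}$.
\item[(c)] Suppose some color is spare at $s$. If $a \in (L(r) \cap L(z)) - L(s)$ is unused by $\varphi$, then $a$ is even on some tight set of type $1$.
\end{enumerate}
\end{clm}

For (a), Fixer names $\alpha$ and $\tau$ and merges the parts meeting $Q^x_\alpha$. As in Lemma \ref{Splitting}, at least two parts remain. Swapping on any one part $J$ keeps $G_0$ colorable. Indeed, suppose $\varphi$ uses $\alpha$ on an edge. If $x=r$, then $r$ has both colors, and if $x=s$, then the ends of that edge are swapped together. The swap is also safe. We saw this for $x=r$, and for $x=s$ the color $\tau$ is odd on every set containing $s$.

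By extremality, one of the new supports is $\set{r}$ or $\set{s}$, and it cannot be $\set{x}$. So $J$ or its complement in $V_\alpha \sd \set{x}$ equals $\set{r,s}$. This holds for every part $J$, so there are exactly two parts and one is $\set{r,s}$. A nonempty $Q^x_\alpha$ would meet both, which is impossible. So $\card{V_\alpha \sd \set{x}} \leq 4$, and (a) follows.

By (a), a support missing $\set{r,s}$ has at most one vertex, and by Claim \ref{Irreducible}(b) it has none. This proves (b). In (c) we have $\set{r,s,z} \subseteq E^s_a$. The swap in (a) puts $a$ in $L(s) \cap L(z)$ and changes no parity or slack on sets of type $1$. Now apply Claim \ref{Irreducible}(a).

\begin{clm}\label{SpareAtS}
If an extremal $L$ has a color spare at $s$, then $G-z$ is not colorable.
\end{clm}

Suppose $\varphi$ colors $G-z$. We first show that $\set{r,s}$ is the only tight set of type $1$. Let $K = W \cup \set{r,s}$ be such a set, with $W \subseteq R$. Since $\varphi$ colors $\psi(K)$ edges of $G[K]$, for each $\alpha$ at most one vertex of $V_\alpha \cap K$ is not covered by an edge of $G[K]$ colored $\alpha$. Suppose $w \in W$ is such a vertex. By Claim \ref{Extremal}(b), $\alpha$ is used on an edge $ru$ of $G[K]$, and $s \in V_\alpha$ only if $u=s$. Claim \ref{Extremal}(a) with $x=s$ now gives $V_\alpha = \set{r,u,w}$. So deleting $\alpha$ from $L(w)$ does not change $\psi$ on supersets of $K$.

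Make all such deletions, commit the edges from $r$ to $W$ according to $\varphi$, and discard $W$. What remains of $G-z$ is colorable, and $\set{s,z}$ is unaffected. The new slack of a set $X$ of type $2$ is the old slack of $X \cup W$. So superabundance is preserved, and therefore $W = \emptyset$.

It follows that $\varphi$ uses every color of $L(r) \cap L(s)$ on an edge $rs$. Put $\Lambda \DefinedAs R+z$ and $D \DefinedAs L(r) \sd L(s)$. By Claim \ref{Extremal}(a), a color of $L(r) \cap L(s)$ meets $\Lambda$ in at most one vertex, and a color of $D$ meets $\Lambda$ in at most two. With Claim \ref{Extremal}(b), this gives
\[\sigma(Y \cup \set{r,s}) = \card{\set{\alpha \in D \mid \alpha \text{ meets } Y}} - \mu(Y) \quad\text{for } Y \subseteq \Lambda.\]
By Hall's theorem there are disjoint sets $A_v \subseteq D \cap L(v)$ with $\card{A_v} = \mu(v)$ for $v \in \Lambda$. When $Y \cup \set{r,s}$ is tight, every color of $D$ meeting $Y$ lies in $A_v$ for some $v \in Y$. No color of $D$ lies in $L(s) \cap L(z)$, by Claim \ref{Irreducible}(a).

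All of this holds for any $L$ and $\varphi$ contradicting the claim. Choose $L$, $\varphi$ and the $A_v$ to maximize the number of edges $rw$ with $w \in R$ whose color lies in $A_w$. If $A_w \subseteq L(r)$ for all $w \in R$, then these sets color $G_0$, and any $a \in A_z$ contradicts Claim \ref{Extremal}(c). So we have $w \in R$ and $a \in A_w - L(r)$. As $\varphi$ does not use $a$, some edge $rw$ has a color $b \notin A_w$. Here $b \in L(r) - L(s)$.

Fixer names $a$ and $b$. The graph $G-z$ stays colorable after any swap, since $w$ has both colors and only one edge uses either. The color $a$ is odd on $\set{s,z}$. Let $X = Y \cup \set{r,s}$ be tight, with $Y \subseteq \Lambda$. If $w \notin Y$, then $a$ misses $Y$ and is odd on $X$. If $w \in Y$, then $b \in A_v$ for some $v \in Y - w$, so $V_b = \set{r,w,v}$ and $b$ is odd on $X$. Hence all swaps are safe. They do not affect the spare colors, so they give extremal assignments.

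Fixer swaps on the part containing $r$. Then $V_b$ loses $r$ and keeps $w$, so it gains $s$ by Claim \ref{Extremal}(b). Thus the part is $\set{r,s}$, and the sets $A_v$ are still valid. Recoloring our edge $rw$ with $a$ contradicts maximality. This proves Claim \ref{SpareAtS}.

\medskip
From now on, let $L$ be extremal with the fewest colors spare at $r$ and, subject to that, the fewest colors with support $\set{r,z}$.

\begin{clm}\label{Last}
$L$ is split and has no color spare at $s$. If $G-z$ is not colorable, then some color has support $\set{r,z}$.
\end{clm}

Suppose no color is spare at $r$. Then one is spare at $s$, so $G-z$ is not colorable. Claim \ref{Free} gives an $r$-crowded set $C$ and $a \in C \cap L(z)$. By Lemma \ref{Crowded}(a) and Hall's theorem, the edges from $r$ to $N(C)$ can be colored from $C-a$. No other edge of $G_0$ can use a color of $C$. So $G_0$ has a coloring avoiding $a$, contrary to Claim \ref{Extremal}(c).

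Hence some color is spare at $r$. A swap as in Claim \ref{Extremal}(a) with $x=r$ would reduce the number of such colors, so $L$ is split.

Suppose $G-z$ is not colorable. By Lemma \ref{SplitHall}, $G^*$ has a coloring $\varphi^*$. It uses $d(r)$ colors of $L(r)$, none of them spare. By Claim \ref{Free}, some $a \in (L(r) \cap L(z)) - L(s)$ is odd on all tight sets of types $0$ and $1$. Suppose $a \in L(w)$ with $w \in R$. If $\varphi^*$ uses $a$ on an edge $rw$, commit that edge to $a$. Otherwise delete $a$ from $L(w)$. Sets of types $0$ and $1$ keep nonnegative slack, as does $\set{s,z}$.

So does each $X$ of type $2$. Indeed, each edge of $G^*[(X \cap V(G_0)) \cup \set{*}]$ still gives a pair in $X$ inside the support of its color under $\varphi^*$, where an edge $r*$ gives $\set{r,s}$ or $\set{r,z}$. Each color of $L(s) \cap L(z)$ gives the pair $\set{s,z}$. These are at least $e(X)$ pairs, and pairs of the same color are disjoint. This contradicts minimality, so $V_a = \set{r,z}$.

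Finally, a color spare at $s$ is ruled out by Claim \ref{SpareAtS} if $G-z$ is colorable, and by Claim \ref{Extremal}(c) applied to $a$ if not. This proves Claim \ref{Last}.

\medskip
Put $T \DefinedAs L(s) - L(z)$. By Claim \ref{Last}, each color of $T$ has support $\set{r,s}$ or $\set{r,s,w}$ with $w \in R$. Suppose $G_0$ has a coloring avoiding $T$. After we color the edges $sz$, at least $\mu(s)$ colors remain in $L(s)$, and each lies in $T$ or has support $\set{r,s,z}$. These colors complete a coloring of $G$, which is impossible.

By Hall's theorem, we may therefore choose a minimal $K \subseteq R$ that is met by fewer than $\mu(K)$ colors of $L(r) - T$. By minimality, for each nonempty $Y \subseteq K$,
\begin{equation}\label{Few}
\text{fewer than $\mu(Y)$ colors of $L(r) - T$ meet $Y$ and miss $K - Y$.}
\end{equation}
Since $G_0$ is colorable, some color of $T$ has support $\set{r,s,w}$ with $w \in K$. By Claim \ref{Irreducible}(c), some tight set of type $1$ or $2$ does not contain $K$. Let $X$ be any such set, and put $Y \DefinedAs K - X$.

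Adding $Y$ to $X$ raises $\psi$ by at least $\mu(Y)$, and it raises the contribution of each color by at most one. By \eqref{Few}, it raises the contribution of a color $\beta$ that either lies outside $L(r) - T$ or meets both $Y$ and $K - Y$. The supports $\set{r,s,w}$ and $\set{r,w,w'}$, with $w \in Y$ and $w' \in K-Y$, contribute $1$ both before and after. Since $L$ is split, this leaves
\[V_\beta = \set{s,z,w} \quad\text{or}\quad V_\beta = \set{r,s,z,w,w'}, \qquad w \in Y,\ w' \in K - Y.\]
In both cases the contribution rises only if $z \notin X$. So $X$ has type $1$. As $X$ was arbitrary, all tight sets of type $2$ contain $K$, and hence $\beta$ is odd on them.

At most $\psi(X) = e(X)$ colors of $L(r)$ meet $X-r$, and these include $T$. By \eqref{Few}, fewer than $\mu(Y)$ further colors of $L(r)$ meet $Y$. So $G[X \cup Y]$ is not colorable, and Claim \ref{Last} gives a color $a$ with $V_a = \set{r,z}$.

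Fixer names $a$ and $\beta$. All swaps are safe, since $a$ is odd on $\set{s,z}$ and on sets of types $0$ and $1$. They keep $G_0$ colorable, since $a$ is not used on $G_0$, and $r$ has both colors if $\beta$ is used. Both supports contain $z$, so the colors spare at $r$ or $s$ are unchanged. As $\card{V_a \sd V_\beta} = 3$, Fixer can swap on a nonempty proper subset, and then neither support is $\set{r,z}$. This contradicts the choice of $L$.
\end{proof}

The extra color cannot be dropped. Delete a vertex from a $5$-cycle of the Petersen graph, and let $G$ be the path that remains of this cycle. The other edges form a $5$-cycle with four pendant edges, and we color them with three colors. Each vertex of $G$ then misses two colors. For these lists $o(X)$ is even and at most $3$, so they are superabundant by \eqref{Slack}. They are not fixable with this pot, since the Petersen graph minus a vertex is not $3$-edge-colorable.

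\section{Triangles and four-cycles}\label{CycleSection}

\begin{proof}[Proof of Theorem \ref{OneExtra}(b)]
Take a minimal counterexample, and put $R \DefinedAs V(G) - \set{r,s,z}$. By part (a) and Theorem \ref{Stars}, all of $rs$, $rz$ and $sz$ are edges. Let $G'$ be the star formed by the edges at $r$.

Let $L$ be bad, and let $C$ be crowded in $G'$ for $Z = H = \set{r}$ and $\Lambda = V(G) - r$. We claim that $C$ consists of one color spare at $r$. By Lemma \ref{Crowded}(b), a tight set of $G$ containing $r$ and at most one of $s,z$ misses $N(C)$. If $s,z \in N(C)$, then we can commit an edge $sz$ to any available color and preserve superabundance. If $N(C)$ contains $s$ but not $z$, then we can likewise commit an edge $rs$ to a color of $C$. By symmetry, $N(C) \subseteq R$. Now apply Lemma \ref{Crowded}(b) in $G$ with $\Lambda = R$ and $Z = H = X - R$. It shows that no tight $X \ni r$ meets $N(C)$. So we could delete a color at any vertex of $N(C)$. Hence $N(C) = \emptyset$, as claimed.

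Since $\card{L(r)} > d(r)$, a crowded set exists, so every bad $L$ has a color spare at $r$. Choose $L$ with the fewest such colors. By Lemma \ref{Splitting}, $L$ is split. If $\set{s,z}$ is not tight, then $G'$ has a coloring by Lemma \ref{SplitHall}. Committing an edge $rs$ according to this coloring preserves superabundance, a contradiction.

So $\set{s,z}$ is tight and $G^*$ has a coloring $\varphi^*$. Its $d(r)$ colors include no crowded set, so by Hall's theorem $G'$ has a coloring $\varphi$ with the same colors. Let $F$ be the set of edges from $r$ to $\set{s,z}$. We may assume that $\varphi$ gives some edge of $F$ a color in $L(s) \sd L(z)$. To see this, suppose all its colors on $F$ lie in $L(s) \cap L(z)$. Take a color $a$ that $\varphi^*$ uses on an edge $r*$. Define edges by $\varphi(e_1) = a$ and $\varphi(e_{i+1}) = \varphi^*(e_i)$, stopping when $e_k \in F$. These edges are distinct, so the process stops. Recolor $e_1, \ldots, e_{k-1}$ according to $\varphi^*$ and uncolor $e_k$. Now put $a$ on an edge of $F$ where it is available, and redistribute the remaining colors of $F$, each of which fits every edge of $F$.

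Commit such an edge of $F$ to its color. This color is odd on $\set{s,z}$, the rest of $G'$ is colorable, and sets containing $r$, $s$ and $z$ keep their slack. So superabundance is preserved, a contradiction.
\end{proof}

\begin{lem}\label{Four}
If $G$ has at most four vertices, then every superabundant $L$ with $\card{L(v)} > d(v)$ for all $v$ is fixable.
\end{lem}
\begin{proof}
Take a minimal counterexample, with vertex set $V$. By Theorem \ref{OneExtra}(b), it contains a $4$-cycle. A \emph{tight edge} is a tight pair of adjacent vertices. For a bad $L$, let $q$ be the number of colors with support $V$. Every bad $L$ has the following properties.
\begin{enumerate}
\item[(i)] No support is a pair of adjacent vertices.
\item[(ii)] If there is at most one tight edge, then $q=0$ and some triple is tight.
\item[(iii)] If $v$ is in no support of size two and $V-v$ is tight, then $q>0$ and $v$ is in no tight edge.
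\item[(iv)] If $v$ is in no support of size two and is in two tight edges, then some color is spare at $v$.
\end{enumerate}
For (i), we could otherwise commit the edge. For (ii), try to commit the tight edge, or any edge if none is tight. Each available color must be even on a tight triple, so it does not have support $V$. In (iii) we have $0 \leq \sigma(V) = q - d(v)$, and $v$ has two neighbors. In (iv), each color of $L(v)$ that is not spare is available on one of the two tight edges, so there are at most $d(v)$ such colors.

Choose a bad $L$ maximizing $\sum_\alpha \card{V_\alpha}^2$. First suppose some color $a$ has support of size two. By (i), we may label the $4$-cycle $1234$ with $V_a = 13$, omitting braces. We claim that no color $b$ has
\begin{itemize}
\item support $24$;
\item support $2$, if $134$ is not tight (or support $4$, if $123$ is not tight);
\item support $124$ or $234$, if neither $123$ nor $134$ is tight and $24$ is not a tight edge.
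\end{itemize}
Otherwise Fixer names $a$ and $b$. In the first case he swaps on two vertices. In the others $\card{V_a \sd V_b} = 3$, and he swaps on one vertex. By Lemma \ref{Parity} and (i), the swap is safe. It either violates (i) or increases $\sum_\alpha \card{V_\alpha}^2$, which proves the claim.

So $2$ and $4$ are in no support of size two. By (iii), (iv) and the claim, each of them is in at most one tight edge. Every edge contains $2$ or $4$, so (ii) and (iii) show that neither $134$ nor $123$ is tight. If $24$ were a tight edge, it would be the only one, and we could commit it. By the claim, every support containing $2$ or $4$ now contains $13$. Since $\card{L(v)} > d(v)$, no edge is tight, and so $q=0$ by (ii). But then $\psi(124)$ and $\psi(234)$ are at least $\card{L(2)} + \card{L(4)} > d(2) + d(4)$. So no triple is tight, contrary to (ii).

Therefore no support has size two. By (ii) and (iii), there are at least two tight edges. For each pair $X$ we have $\psi(X) + \psi(V-X) = \psi(V)$, and so $\sigma(X) + \sigma(V-X) \geq 2$. Hence we may write $V = \set{v,x,y,u}$ with $vx$ and $vy$ tight edges, and then $\sigma(xu), \sigma(yu) \geq 2$. If $n$ supports contain $vxy$, then
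\[\sigma(xy) = \sigma(vxy) + 2n.\]
If $n=0$, then $q=0$ and $\sigma(vxy) \geq 1$ by (iii). So in all cases $\psi(xy) \geq \sigma(xy) > n$, and some color $\beta$ has support $xyu$.

If $q=0$, then no triple is tight and every tight edge contains $v$. So we can commit an edge of $G-v$ to $\beta$, a contradiction. Hence $q>0$, and every pair in $xyu$ has slack at least $2$. By (iv), some $\tau$ is spare at $v$. Fixer names $\tau$ and $\beta$ and swaps on two vertices. The swap is safe, the pairs in $xyu$ keep positive slack, and two of the pairs containing $v$ gain slack. This leaves at most one tight edge, contrary to (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Plainly (1) implies (2), and (2) implies (3) by Theorem \ref{Trees}(a) and (b).

Suppose (3) holds. At most one component of $B$ has three or more vertices. Superabundance lets us commit all edges in the other components, so we may assume $B$ is connected. By Lemma \ref{Four}, we may assume it has at least five vertices. A cycle of length at least four would then give a path on five vertices. If $B$ has a triangle, then for the same reason all other vertices are leaves attached to one vertex of the triangle, and Theorem \ref{OneExtra}(b) applies. Otherwise $B$ is a tree of diameter at most three. Having no two disjoint paths on three vertices, it is a star or a broom. So Theorem \ref{Stars} or Theorem \ref{OneExtra}(a) applies.
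\end{proof}

\section{The length of the game}\label{LengthSection}

We return to set systems and arbitrary $t$. Fixer uses the same swap as in \cite{rabern}, but he makes it inside a minimal subfamily of maximum deficiency.

\begin{proof}[Proof of Theorem \ref{Length}]
If Breaker never changes anything, then each move adds at most one element to any $\bigcup \W$. So Fixer needs at least $\delta(\S)$ moves.

For the upper bound, assume $\card{P} \geq \eta(\S)$ and the condition in Theorem \ref{Rabern}. We use induction on $\delta \DefinedAs \delta(\S)$, and the case $\delta = 0$ is Hall's theorem. Let $\delta > 0$, and let $\W$ be a minimal subfamily with $\eta(\W) - \card{\bigcup \W} = \delta$. For each $\W' \subseteq \S - \W$, the definition of $\delta$ applied to $\W \cup \W'$ gives $\card{\bigcup \W' - \bigcup \W} \geq \eta(\W')$. So $\S - \W$ has an $\eta$-transversal avoiding $\bigcup \W$. Remove its elements from the pot, which leaves at least $\eta(\W)$ elements. If Fixer never uses the removed elements, then Breaker cannot disturb this transversal. So we may assume $\S = \W$.

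Since $\card{\bigcup \S} < \eta(\S)$, some $y \in P$ lies in no set, and the condition gives an element $x$ with $d_\S(x) \geq t+2$. Fixer replaces $x$ with $y$ in one set. After Breaker's reply, the sets that contained $x$ form two nonempty groups, one containing $x$ and the other containing $y$. The condition persists because the ceiling function is subadditive. No subfamily has a smaller union than before, and $\bigcup \S$ has grown. Only $\S$ itself attained the deficiency $\delta$, so the deficiency is now $\delta - 1$. By induction, Fixer wins in $\delta - 1$ more moves.
\end{proof}

\end{document}
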